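# A non-perturbative Mel'nikov theory for the Gyldén problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the central potential $-\mu(t)/r^\beta$, $0<\beta<2$, which for $\beta=1$ gives the Gyldén problem. The mass $\mu$ lies between two positive constants, and need not be periodic or close to a constant. An integral identity shows that the exact splitting of the parabolic manifolds, at zero angular momentum, is positively correlated with $\dot\mu$. We deduce that, if $\dot\mu$ is bounded, uniformly continuous and of positive mean square, then symbolic dynamics and oscillatory motions occur for all small angular momenta. If $\beta\sup\mu<2\inf\mu$, they occur for all angular momenta outside a discrete set. In particular, a periodic or almost periodic mass of this regularity produces chaos if and only if it is not constant.

PACS: 05.45.Ac, 45.50.Pk, 95.10.Ce

&nbsp;

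The Gyldén problem is the Kepler problem with a time-dependent central mass. It is the case $\beta=1$ of the Hamiltonian

$$H=\frac12{\bf p}^2-\frac{\mu(t)}{r^\beta},\qquad 0<\beta<2. \tag{1}$$

Diacu and Şelaru$^{1}$ found symbolic dynamics for classes of small periodic perturbations of a constant mass. Cicogna and Santoprete$^{2}$ derived the Mel'nikov condition directly, for these and more general periodic perturbations, and indicated that other exponents $\beta$ can be treated similarly. These are first-order results: the perturbation must be small, and its Mel'nikov function must not vanish identically. The extensions of the method to almost periodic forcing$^{3,4}$ are also perturbative.

In the restricted 3-body problem, smallness of the parameters of the primaries has been removed by working far from them.$^{5,6}$ The non-perturbative result closest to ours is due to Paradela and Terracini,$^{7}$ who obtain chaos in the restricted isosceles problem for almost every angular momentum. Each of these works concerns a specific periodic system. We know of no such result for an arbitrary mass law.

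In this paper we remove smallness, periodicity and the Mel'nikov condition for problem (1). We assume only the following.

**(A)** $0<m\le\mu(t)\le M$, and $\dot\mu$ is uniformly continuous, with $|\dot\mu|\le\Lambda$.

**(B)** $\displaystyle\limsup_{T\to+\infty}\frac1T\int_0^T\dot\mu(\pm t)^2\,dt>0$ for both signs.

Our main result, Proposition 4, gives solutions with prescribed pericentre times. It holds for every sufficiently small angular momentum $k>0$ and, when $\beta M<2m$, for every $k>0$ outside a discrete set. Among these solutions are *oscillatory* ones, with $\liminf r<\infty=\limsup r$.

The new ingredient is the identity of sect. II, which forces the parabolic manifolds to split. It is obtained by averaging an equation for derivatives of an invariant manifold, in the spirit of Hopf's rigidity argument.$^{8,9}$ The other tools are adapted from known ones: the implicit function theorem for parabolic solutions,$^{10}$ analytic dependence on the angular momentum,$^{7}$ Poincaré's area argument, the return map near infinity,$^{11,12}$ and topological crossing and stretching of paths.$^{13,14}$

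## I. The parabolic solutions

We treat $\mu$ together with its translates and their limits. Let $\mathcal K$ be the set of $C^1$ functions $\nu:\mathbb R\to[m,M]$ such that $|\dot\nu|\le\Lambda$ and $\dot\nu$ obeys the modulus of continuity of $\dot\mu$. Under locally uniform convergence of $\nu$ and $\dot\nu$, it is a compact metrizable space. It is invariant under the translations $\theta_s\nu=\nu(s+\cdot)$ and under the reflection $\nu(t)\mapsto\nu(-t)$. The letter $C$ denotes constants depending only on $\beta,m,M,\Lambda$.

For $\nu\in\mathcal K$ and $k\ge0$ the radial equation is

$$\ddot r=F(r,t)\equiv\frac{k^2}{r^3}-\frac{\beta\nu(t)}{r^{\beta+1}}. \tag{2}$$

Writing $u=\dot r$, we have

$$H=\frac{u^2}2+\frac{k^2}{2r^2}-\frac{\nu}{r^\beta},\qquad \dot H=-\frac{\dot\nu}{r^\beta}. \tag{3}$$

If $k>0$, then $r^{-\beta}$ is bounded by a multiple of $1+|H|$, so all solutions are global.

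Let $G_m$ and $G_M$ be the expression $H$ with $\nu$ replaced by $m$ and by $M$. Since $\dot G_c=\beta(c-\nu)u/r^{\beta+1}$, the function $G_m$ does not increase and $G_M$ does not decrease while $u\ge0$.

Define $R=R(k)$ by $(R/2)^{2-\beta}=4k^2/(\beta m)$. In the *outer region* $r>R/2$, which is the whole half-line if $k=0$, one has

$$F\le-\frac{3\beta\nu}{4r^{\beta+1}},\qquad 0<F_r\le\frac{\beta(\beta+1)\nu}{r^{\beta+2}},\qquad \frac{k^2}{r^2}\le\frac{m}{2r^\beta}. \tag{4}$$

Consider a solution leaving $r=\rho>R/2$ at time $s$ with $u>0$. By (4) there are three possibilities:

- it is *returning*: $u$ vanishes once and $r$ comes back to $\rho$;
- it is *parabolic*: $r\to\infty$ and $u$ decreases to $0$;
- it is *hyperbolic*: $r\to\infty$ and $u$ decreases to a positive limit.

The first case is open in the initial velocity, and occurs whenever $G_m<0$ initially. The third occurs exactly when $G_M$ becomes positive during the outward motion, so it is also open, and it holds for large velocities. Hence some initial velocity $u^+(\rho,s)$ is parabolic.

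Because $F_r>0$, the difference of the velocities of two solutions starting from the same point grows as long as both stay in the outer region. Thus $u^+$ is unique, all faster solutions are hyperbolic, and all slower ones are returning.

Along a parabolic solution $G_m$ and $G_M$ tend to zero, so $G_M\le0\le G_m$. This gives

$$\tfrac32 m\,r^{-\beta}\le (u^+)^2\le 2M r^{-\beta},\qquad |H|\le Mr^{-\beta}. \tag{5}$$

These bounds pass to limits. By uniqueness, $u^+$ is therefore continuous in $(\rho,s,k,\nu)$, including at $k=0$. Reflection of time gives the incoming parabolic velocity $u^-(\rho,s)<0$, with the corresponding properties.

For $k>0$, call a *flight* a returning arc from $r=R$ to $r=R$. Its duration depends continuously on the initial data, and tends to infinity as the initial velocity tends to $u^+$.

If the initial velocity is at most $u^+-\eta$, with $\eta>0$, then the velocity stays at least $\eta$ below that of the parabolic solution. The latter tends to zero uniformly, by (5). So the flight has bounded height and, by (4), a duration at most $N(\eta)$, independently of $\nu$ and $s$. Reflecting time, we find that

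$$\text{a flight longer than }N(\eta)\text{ ends with } u^-<u<u^-+\eta. \tag{6}$$

We next prove analyticity. Take $s=0$ and put $\gamma=2/(2+\beta)\in(1/2,1)$. By (5), a parabolic solution is comparable to $h=(1+t)^\gamma$. Let $X$ be the Banach space of $C^2$ functions on $[0,\infty)$ with $z^{(j)}=O((1+t)^{\gamma-j})$ for $j=0,1,2$. Let $Y$ be the Banach space of continuous functions which are $O((1+t)^{\gamma-2})$.

Since $\gamma(\beta+1)=2-\gamma<3\gamma$, the map

$$(r,k^2,\nu)\mapsto\big(\ddot r-F(r,t),\ r(0)\big)\in Y\times\mathbb R$$

is real analytic near a parabolic solution $r\in X$, when $\nu$ is given the supremum norm. Its derivative in $r$ is $z\mapsto(\ddot z-pz,z(0))$, where $p=F_r$ is positive and $O((1+t)^{-2})$.

This derivative is injective, because a nonzero solution of $\ddot z=pz$ which has $z\dot z\ge0$ at some time grows at least linearly. For surjectivity, observe that

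$$ph-\ddot h\ge\gamma(1-\gamma)(1+t)^{\gamma-2}.$$

Solve the inhomogeneous equation on $[0,T]$, with the prescribed $z(0)$ and with $z(T)=0$. By the maximum principle, the solutions are bounded by a multiple of $h$ independent of $T$. A subsequence converges as $T\to\infty$ to a solution $z=O(h)$. Then $\ddot z\in Y$, so $\dot z$ has a limit, which must be zero. Hence $z\in X$.

By the implicit function theorem, the parabolic solution depends analytically on $\rho$, $k^2$ and $\nu$. As $\nu$ is $C^1$, its position and velocity are $C^2$ functions of $(\rho,t)$. Thus $u=u^+(r,t)$ is $C^2$. Denoting by $H^\pm(r,t)$ the energy at velocity $u^\pm$, we have

$$u_t+uu_r=F,\qquad H^+_r=-u_t, \tag{7}$$

and the same equations hold for $u^-$ and $H^-$.

We finally estimate the derivatives of $u=u^+$. The function $\psi(t)=\partial r(t)/\partial\rho$ belongs to $X$ and solves $\ddot\psi=p\psi$ with $\psi(0)=1$. It cannot grow linearly, so it is positive and decreasing. Along the solution $u_r=\dot\psi/\psi$. By (4),

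$$0<-u_r(\rho,0)=\int_0^\infty p\psi\,dt\le\frac{C}{\rho}\int_0^\infty|F|\,dt=\frac{Cu(\rho,0)}{\rho}.$$

With (5) and (7), this gives $|u_t|\le Cr^{-\beta-1}$. Differentiating (7) in $t$, we also obtain, along the solution,

$$\frac{d}{dt}(u_t\psi)=-\beta\dot\nu\,r^{-\beta-1}\psi .$$

Integration from infinity yields $|u_t(\rho,0)|\le C\int_0^\infty|F|\,dt=Cu(\rho,0)$. Since $\mathcal K$ is translation invariant, these bounds hold at all times:

$$u_r<0,\qquad |u_t|\le C\min\big(r^{-\beta/2},r^{-\beta-1}\big),\qquad H^+(r,t)=\int_r^\infty u_t\,dr'. \tag{8}$$

The following statement collects these facts.

**Proposition 1.** *In the outer region, the incoming and outgoing parabolic solutions form two $C^2$ graphs $u=u^\pm(r,t)$. The solutions depend continuously on $(k,\nu)$, and analytically on the initial radius, on $k^2$, and on $\nu$ in the supremum norm. Relations (5)–(8) hold, and $|H^\pm|\le C_0$ with $C_0$ independent of $k$ and $\nu$.*

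## II. An exact identity at zero angular momentum

Let $k=0$. By (8), the limits

$$E^\pm(t)=\lim_{r\to0}H^\pm(r,t)$$

exist uniformly, so they are continuous in $(t,\nu)$. They are the energies of the parabolic solutions which leave or reach the centre at time $t$. The difference $E^+-E^-$ is the exact quantity that the Mel'nikov function approximates to first order.

Let $P$ be a translation invariant probability measure on $\mathcal K$. We write $\langle g\rangle$ for the $P$-average of a quantity $g$ evaluated at $t=0$. For a periodic mass, one may think of the mean over a period. The derivatives of $u=u^+$ are Borel functions of $\nu$, being limits of continuous difference quotients.

Put $q=u_t$. Differentiating (7) gives

$$q_t+(uq)_r=-\beta\dot\nu\,r^{-\beta-1}.$$

Multiply by $2r^{\beta+1}q$. By (7), the right-hand side becomes $-2\beta\dot\nu q=\partial_r(2\beta\dot\nu H^+)$, and we obtain

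$$\partial_t\big(r^{\beta+1}q^2\big)+\partial_r\big(r^{\beta+1}uq^2-2\beta\dot\nu H^+\big)=r^\beta q^2\big((\beta+1)u-ru_r\big). \tag{9}$$

Integrate (9) over $r_1\le r\le r_2$ and $0\le t\le1$, and then with respect to $P$. The boundary terms at $t=0$ and $t=1$ cancel by invariance.

By (5) and (8), $r^{\beta+1}uq^2$ is $O(r^{1-\beta/2})$ near zero and tends to zero at infinity, as does $H^+$. These estimates are uniform in $\nu$. Letting $r_1\to0$ and $r_2\to\infty$, we arrive at

$$2\beta\,\langle\dot\nu E^+\rangle=\int_0^\infty\Big\langle r^\beta u_t^2\big((\beta+1)u-ru_r\big)\Big\rangle\,dr. \tag{10}$$

Since $u>0$ and $u_r<0$, the right-hand side is nonnegative. If it vanishes, then invariance and continuity give $u_t\equiv0$ for almost every $\nu$. By (7), almost every $\nu$ is then constant.

Reflection of time sends $P$ to another invariant measure, exchanges $E^+$ and $E^-$, and changes the sign of $\dot\nu(0)$. So the opposite inequality holds for $E^-$, and we have proved the following.

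**Proposition 2.** *If $P$ is invariant and $\langle\dot\nu^2\rangle>0$, then*

$$\langle\dot\nu E^-\rangle<0<\langle\dot\nu E^+\rangle .$$

*In particular, $E^+(0)\ne E^-(0)$ for some $\nu$ in the support of $P$.*

## III. Problems with nonzero angular momentum

Fix $P$ as in Proposition 2, and let $\Omega$ be its support, which is translation invariant. We shall transfer the splitting to $k>0$, and then show that the two manifolds cross.

We first control the pericentre passage. Equation (2) gives

$$\frac{d}{dt}(ru)=2H+(2-\beta)\nu r^{-\beta}=2G_m+(2m-\beta\nu)r^{-\beta}.$$

We claim that there are $c,\delta>0$ and $k_*\in(0,\infty]$ such that, for $0<k<k_*$ and $\nu\in\mathcal K$, every incoming parabolic solution satisfies

$$\frac{d}{dt}(ru)\ge c\,r^{-\beta} \tag{11}$$

from $r=\max(\delta,R)$ up to the first zero of $u$.

Suppose first that $\beta M<2m$. On an incoming arc $G_m$ does not decrease from its limit $0$, so we may take $c=2m-\beta M$, any $\delta$, and $k_*=\infty$.

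In the remaining case, take $c=(2-\beta)m/2$ and $c\delta^{-\beta}=2(C_0+1)$. Then (11) holds wherever $r\le\delta$ and $|H|\le C_0+1$. For small $k$ this includes $R\le r\le\delta$, where $|H|\le C_0$. Starting from $r=R$, and as long as (11) holds and $u\le0$, we have

$$c\int r^{-\beta}dt\le R\,|u^-|\le CR^{1-\beta/2}.$$

By (3), $H$ changes by less than $1$ if $k$ is small. The bound on $H$ therefore persists, which proves the claim.

It follows that the solution reaches a pericentre within a time $CR^{1+\beta/2}$ after crossing $r=R$. There $\ddot r\ge cr^{-\beta-1}>0$, and $r^{2-\beta}\ge k^2/(2M)$ because $G_M\le0$. The same holds for outgoing parabolic solutions followed backwards.

Call a solution *simple* if it is parabolic in both time directions and $u$ vanishes exactly once. Let $Z_\nu$ be the set of $k\in(0,k_*)$ for which the incoming parabolic solution with $r(0)=R(k)$ is simple.

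The condition $k\in Z_\nu$ is closed in $(0,k_*)\times\mathcal K$. Indeed, such solutions cross $r=R$ again after a locally bounded time, with velocity $u^+$, and satisfy (11) in between. All of this passes to limits.

Now let $\bar k\in Z_\nu$, and fix a time $T$ later than the second crossing. For $k$ near $\bar k$, the velocity has exactly one zero in $[0,T]$. Thus $k\in Z_\nu$ is equivalent to

$$\dot r(T)-u^+\big(r(T),T\big)=0,$$

and the left-hand side is analytic in $k$. The accumulation points of $Z_\nu$ therefore form an open and closed subset of $(0,k_*)$. Either $Z_\nu$ is the whole interval, or it has no accumulation point there.

Put $Z=\bigcap_{\nu\in\Omega}Z_\nu$, and suppose that $k_n\in Z$ and $k_n\to0$. Fix $\nu\in\Omega$. Since $\Omega$ is translation invariant, all incoming parabolic solutions with $k=k_n$ are simple. Their pericentre time depends continuously on the time of crossing $r=R$ and differs from it by a bounded amount. So one of them has its pericentre at $t=0$.

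For fixed $\rho\le\delta$ and large $n$, this solution crosses $r=\rho$ at times $t_n^-<0<t_n^+$. From (11), (5) and (3),

$$t_n^+-t_n^-\le C\rho^{1+\beta/2},\qquad \big|H^+(\rho,t_n^+)-H^-(\rho,t_n^-)\big|\le C\rho^{1-\beta/2}.$$

Let $n\to\infty$ along a subsequence, using continuity at $k=0$, and then let $\rho\to0$. We get $E^+(0)=E^-(0)$ for every $\nu\in\Omega$, contrary to Proposition 2.

Hence $Z$ omits an interval $(0,k_0)$. In particular some $Z_\nu$ is not the whole of $(0,k_*)$, and so $Z$ has no accumulation point in $[0,k_*)$.

We turn to the crossing. Fix $k\in(0,k_*)\setminus Z$. On the pericentre section $u=0$, $F>0$, the energy decreases strictly with $r$, so $(t,H)$ are coordinates.

Let $\Gamma^\pm(a)$ be the pericentre of the outgoing or incoming parabolic solution which crosses $r=R$ at time $a$. Both sections are transverse to these solutions, so $\Gamma^\pm$ are embedded $C^1$ lines in the $(t,H)$-plane. By (8) and (11), the quantities $t-a$, $H$ and $d\Gamma^\pm/da$ are bounded, uniformly in $\nu$. Each line divides the plane into an upper region $A^\pm$ and a lower region.

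By Green's formula,

$$\int_0^T\!\!\int_{\mathbb R}\big(1_{\{H>0\}}-1_{A^\pm}\big)\,dH\,dt=\int_{\Gamma^\pm([0,T])}H\,dt+O(1)=\int_0^TH^\pm(R,t)\,dt+O(1). \tag{12}$$

The second equality holds because the Poincaré–Cartan form $u\,dr-H\,dt$ is closed on a surface made of solutions, and the arcs between the two sections are uniformly bounded. By (7) and (5), for every $\rho>R$,

$$\int_0^TH^\pm(R,t)\,dt=\int_0^TH^\pm(\rho,t)\,dt+\int_R^\rho\big[u^\pm(r,T)-u^\pm(r,0)\big]dr=O\big(T\rho^{-\beta}+\rho^{1-\beta/2}\big).$$

Taking $\rho=T^\gamma$, we see that (12) is $o(T)$, uniformly in $\nu$.

Suppose that there is no $\nu\in\Omega$ for which $\Gamma^-$ has points strictly on both sides of $\Gamma^+$. Then, for each $\nu\in\Omega$, one of the regions $A^\pm$ contains the other.

Let $\phi(\nu)$ be the area of their symmetric difference in the strip $0\le t\le1$. This function is continuous, since the curves vary continuously and have zero area. Subtracting the two relations (12) gives

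$$\sum_{j=0}^{n-1}\phi(\theta_j\nu)=o(n),$$

and invariance gives $\int\phi\,dP=0$. So $\Gamma^-=\Gamma^+$ for almost every $\nu$. By closedness, $k\in Z_\nu$ for every $\nu\in\Omega$, which is a contradiction.

Thus, for some $\bar\nu\in\Omega$, there are $a_1<a_2$ with $\Gamma^-(a_1)$ and $\Gamma^-(a_2)$ on opposite sides of $\Gamma^+$. Let $a'$ be the supremum of the parameters in $[a_1,a_2]$ lying on the first side. Let $a''$ be the infimum of those in $[a',a_2]$ lying on the second. Then $\Gamma^-([a',a''])\subset\Gamma^+$, and arbitrarily small enlargements of $[a',a'']$ have their ends on opposite sides.

The flow maps a neighbourhood of $\Gamma^+$ diffeomorphically into the section $r=R$, $u>0$. The two sides of $\Gamma^+$ correspond there to the two signs of

$$D=u-u^+(R,t).$$

After a translation of $\bar\nu$, we obtain the next statement.

**Proposition 3.** *There are $k_*\in(0,\infty]$, infinite if $\beta M<2m$, and a set $Z$ without accumulation points in $[0,k_*)$, with the following property. For each $k\in(0,k_*)\setminus Z$ there are $\bar\nu\in\Omega$ and $b>0$ such that:*

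1. *every incoming parabolic solution crossing $r=R$ at a time $a\in[0,b]$ passes through one nondegenerate pericentre and then crosses $r=R$ with $u>0$;*
2. *the values of $D$ at this second crossing have opposite signs for $a=0$ and $a=b$.*

## IV. The chaotic behaviour

Let $\mu$ satisfy (A) and (B). Take the averages $T^{-1}\int_0^T\delta_{\theta_s\mu}\,ds$ along a sequence realizing the upper limit in (B). A subsequence converges weakly to an invariant measure $P$ with $\langle\dot\nu^2\rangle>0$. If an open set $\mathcal N$ meets its support, then $P(\mathcal N)>0$. So the times $\tau>0$ with $\theta_\tau\mu\in\mathcal N$ have positive upper density.

Negative times give a second measure in the same way. Let $Z$ now be the union of the two exceptional sets, and fix $k\in(0,k_*)\setminus Z$.

The properties in Proposition 3 survive small changes of $\bar\nu$ and of the initial velocity. We can therefore choose $\eta,\ell>0$, and a neighbourhood of each of the two functions $\bar\nu$, with the following property. Let $\mathcal T$ be the set of times $\tau$ for which $\theta_\tau\mu$ lies in one of these neighbourhoods. For $\tau\in\mathcal T$, with the corresponding $b$, put

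$$Q_\tau=\big\{r=R,\ \ \tau\le t\le\tau+b,\ \ |u-u^-(R,t)|\le\eta\big\}.$$

Then every solution of (2), with $\nu=\mu$, which enters through $Q_\tau$ has one pericentre and leaves through $r=R$ before time $\tau+\ell$. Moreover, $D\le-\eta$ on one of the sides $t=\tau$ and $t=\tau+b$, and $D\ge\eta$ on the other. We say that a path in $Q_\tau$ *traverses* it if it joins these two sides.

Put $L=\ell+N(\eta)$, and let $\tau'\in\mathcal T$ with $\tau'>\tau+L$. Follow a path traversing $Q_\tau$, from the side where $D\le-\eta$ up to the first zero of $D$.

Before that zero, each solution makes a flight and returns to $r=R$ at a time depending continuously on the point. This time is initially at most $\tau+L$, and it tends to infinity as the zero is approached. On some compact subpath it therefore runs through the time interval of $Q_{\tau'}$, from one end to the other, without leaving it.

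These flights last longer than $N(\eta)$. By (6), they end in $Q_{\tau'}$. Thus *every path traversing $Q_\tau$ contains a subpath whose image traverses $Q_{\tau'}$.*

Take a sequence $(\tau_j)$ in $\mathcal T$ with gaps larger than $L$. If it has a first term, start in that rectangle with the path $u=u^-$ for a parabolic past, or $u=u^--\eta$ for a hyperbolic past. Iteration gives nested compact subpaths.

If the sequence has no last term, choose a point in their intersection. If it has one, choose a point with $D=0$ in the last rectangle for a parabolic future, or with $D\ge\eta$ for a hyperbolic future.

If there is no first term, construct solutions for the sequences truncated on the left. Then extract a convergent subsequence of their states in one fixed rectangle. The rectangles are compact and each prescribed flight has bounded duration, so the limit has the required itinerary.

Finally, by (4) and (5), a family of flights has bounded heights if and only if it has bounded durations. We have reached our main result.

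**Proposition 4.** *Let $0<\beta<2$ and let $\mu$ satisfy (A) and (B). There are $k_*\in(0,\infty]$, with $k_*=\infty$ if $\beta M<2m$, and a set $Z$ without accumulation points in $[0,k_*)$, such that the following holds for each angular momentum $k\in(0,k_*)\setminus Z$, and so for all small $k>0$.*

*There are numbers $0<\ell<L$ and a set $\mathcal T\subset\mathbb R$ of positive upper density on both half-lines. For every nonempty sequence $(\tau_j)$ in $\mathcal T$, finite or infinite in either direction, with $\tau_{j+1}-\tau_j>L$, problem (1) has a solution with exactly one pericentre in each interval $[\tau_j,\tau_j+\ell]$ and no other.*

*At an end where the sequence stops, the solution can be chosen parabolic or hyperbolic. At an end where it is infinite, the solution is bounded if the gaps are bounded, and oscillatory otherwise.*

## V. Applications and concluding remarks

We say that the problem is *chaotic at $k$* when the conclusion of Proposition 4 holds for that $k$.

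Suppose first that $\mu$ satisfies (A) and is uniformly recurrent, so that its translates visit every open set meeting their closure with bounded gaps. This covers the periodic, quasi-periodic and almost periodic cases.

If $\mu$ is not constant, some set $\{|\dot\nu(0)|>\sigma\}$ with $\sigma>0$ is visited with bounded gaps, and (B) follows from uniform continuity. The set $\mathcal T$ also has bounded gaps. Hence all sixteen combinations of bounded, oscillatory, parabolic and hyperbolic past and future occur. If $\mu$ is constant, the problem is integrable and has no oscillatory motions.

For example, take $\beta=1$ and $\mu=1+a_1\cos t+a_2\cos\sqrt2\,t$. The problem is chaotic at all small $k$ whenever $0<|a_1|+|a_2|<1$. It is chaotic at all $k$ outside a discrete set whenever $0<|a_1|+|a_2|<1/3$.

If $\mu$ is periodic, choose $\tau\in\mathcal T$ and a multiple $T>L$ of the period. Consider the solutions constructed above from sequences in $\tau+T\mathbb Z$ with gaps $T$ or $2T$. Their closure is a compact invariant set of the time-$T$ map. Recording which windows contain a pericentre maps it continuously onto the shift of binary sequences without two consecutive zeros. Its topological entropy is therefore at least $\log\frac{1+\sqrt5}2$.

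If $\mu$ is a nonconstant stationary ergodic process with paths in $\mathcal K$, Birkhoff's theorem shows that almost surely both measures of sect. IV equal its law. Proposition 4 then holds almost surely, with a non-random set $Z$.

We now return to the setting of Refs. 1 and 2, where $k>0$ is fixed and the amplitude varies. Let $\beta=1$ and $\mu=1+\epsilon w$, where $|w|\le1$ and $\dot w$ is bounded, uniformly continuous and satisfies (B). For $|\epsilon|<\epsilon_0<1/3$ we may take $m=1-\epsilon_0$ and $M=1+\epsilon_0$, so that $M<2m$.

Construct the two invariant measures from $w$. By Proposition 1, the continuation argument of sect. III applies with $\epsilon$ in place of $k$. It is enough to find, in the support of each measure, a function $v$ such that the incoming parabolic solution $r_\epsilon$ for the mass $1+\epsilon v$, with $r_\epsilon(0)=R$, is not simple for every $\epsilon$.

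Suppose there is none. Then $z=\partial_\epsilon r_\epsilon|_{\epsilon=0}$ solves $\ddot z=F_rz-v/r_0^2$, where $r_0$ is a Kepler parabola. At both ends, $z=O(|t|^{2/3})$ and $\dot z=O(|t|^{-1/3})$. Integrating the derivative of $\dot r_0\dot z-\ddot r_0z$ gives

$$\int_{\mathbb R}v(t+s)\,g(t)\,dt=0,\qquad g=\dot r_0/r_0^2\in L^1, \tag{13}$$

for every $s$, since the support is translation invariant.

Shift the pericentre to $t=0$, so that $r_0=k^2(1+\xi^2)/2$ and $t=k^3(\xi+\xi^3/3)/2$. With $\lambda=k^3|\omega|/2>0$, an integration by parts gives

$$\int_{\mathbb R}g\,e^{i\omega t}dt=i\omega k\int_{\mathbb R}e^{i\lambda(\xi+\xi^3/3)}d\xi=2\pi i\,\omega k\,\lambda^{-1/3}\,{\rm Ai}\big(\lambda^{2/3}\big)\ne0,$$

because the Airy function is positive on the positive half-line.

By Wiener's theorem,$^{15}$ if a bounded function has zero convolution with an integrable one, its Fourier transform is supported in the zero set of the transform of the latter. So (13) makes $v$ a bounded polynomial, hence a constant. This contradicts (B), and completes the proof of the following.

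**Proposition 5.** *(i) If $\mu$ satisfies (A) and is uniformly recurrent, problem (1) has oscillatory motions with nonzero angular momentum if and only if $\mu$ is not constant. In that case all sixteen combinations of final motions occur and, if $\mu$ is periodic, the topological entropy is positive.*

*(ii) For $\beta=1$, $\mu=1+\epsilon w$ as above, and any fixed $k>0$, the problem is chaotic at $k$ for all $\epsilon\in(-1/3,1/3)$ outside a set without accumulation points in that interval. In particular, it is chaotic for all small $\epsilon\neq0$.*

Some questions are left open. We do not know whether $Z$ is always empty, or what happens for $k\ge k_*$ when $\beta M\ge2m$. The crossings obtained are topological, and no hyperbolicity is asserted. Finally, identity (9) uses the product form of the potential (1), so it does not cover the general perturbations $W(r,\theta,t)$ or the Arnol'd diffusion discussed in Ref. 2.
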